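\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[titletoc]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}\newcommand{\cI}{\mathcal I}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\bK}{\mathbf K}\newcommand{\bL}{\mathbf L}\newcommand{\bC}{\mathbf C}
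\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\PP}{\mathbb P}
\newcommand{\KH}{\mathrm{KH}}\newcommand{\K}{\mathrm K}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Perf}{\operatorname{Perf}}\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Td}{\operatorname{Td}}\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\Dcoh}{D^b_{\mathrm{coh}}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}\ }

\title{On a Riemann-Roch formula for wild stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Riemann-Roch theorems of To\"en and Sala for stacks with finite stabilizers apply to tame morphisms only: along a wild morphism a coherent sheaf can have infinitely many higher direct images. We prove a Riemann-Roch theorem for all proper morphisms of regular stacks with finite diagonal, in positive and in mixed characteristic. For every stack with finite diagonal we identify the rational homotopy K-theory of \emph{compact} perfect complexes with the K-theory \emph{with proper supports} of the cyclotomic inertia, which is in general not proper over the stack. On regular stacks this identification, corrected by a Todd class, commutes with every proper push-forward. We also characterize in K-theory the stacks with finite cyclotomic inertia. On these, singular or not, we construct a push-forward of all coherent sheaves along all proper morphisms, and prove Riemann-Roch for it.
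\end{abstract}

\bigskip
B. To\"en \cite{To1} proved that Euler characteristics on a tame Deligne-Mumford stack are integrals over its inertia stack. Behind his formula lies a decomposition of K-theory along fixed loci, which G. Vezzosi and A. Vistoli \cite{VV} established for actions of algebraic groups with finite stabilizers. Other versions of the theorem are in \cite{EG2,KS,CDH}. Outside characteristic zero, the inertia of a stack $\cX$ must be replaced by the \emph{cyclotomic inertia} $\cI$, the stack of maps $\cB\mu_\infty\to\cX$ (compare \cite{AGV}). In this way F. Sala \cite{Sa} obtained a covariant Riemann-Roch isomorphism for quotient stacks, under two hypotheses: $\cI$ is finite over $\cX$, and the morphisms are relatively tame.

Both hypotheses fail in basic examples. The first fails for $\cB G$ over $\ZZ$, for any nontrivial finite group $G$. The second fails for $\overline{\mathcal M}_{1,1}\to\Spec\mathbb F_3$, where the structure sheaf has cohomology in infinitely many degrees. The second difficulty cannot in general be avoided by regularizing the alternating sum. On $\cB(\alpha_p\rtimes\mu_p)$ there are two vector bundles without higher cohomology that have the same class in K-theory and different numbers of sections.

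\medskip
In this paper we remove both hypotheses. The complexes that can be pushed forward along any proper morphism are the compact objects of the derived category. On a tame stack these are all the perfect complexes; on $\cB G$ they are the perfect complexes over the group algebra. Let $\K^c_*(\cX)$ be their homotopy K-theory, tensored with $\Lambda=\QQ(\mu_\infty)$. If $\cX$ is regular or has characteristic $p$, this agrees with their ordinary K-theory tensored with $\Lambda$. Let $M$ and $J$ be the moduli spaces of $\cX$ and $\cI$. Put $\KH_*(J)_c=\KH_*(\bar J,\bar J\setminus J)\otimes\Lambda$, for any compactification $\bar J$ of $J$ over $M$. All stacks have finite diagonal and are of finite type over an excellent ring $R$ of finite dimension.

\begin{thmA}
For every stack $\cX$ there is a natural isomorphism $\ch^c\colon\K^c_*(\cX)\to\KH_*(J)_c$.
\end{thmA}

Supports have the further advantage that $\KH_*(J)_c$ is covariant for proper morphisms $f$ of regular stacks, although the induced map $Jf$ need not be proper.

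\begin{thmB}
Suppose $\dim R\le2$. Every regular stack has a Todd class $\Td(\cX)\in\KH_0(J)^\times$, and for every proper morphism $f\colon\cX\to\cY$ of regular stacks and every $a\in\K^c_*(\cX)$,
\[
\ch^c(f_*a)\cdot\Td(\cY)=Jf_!\bigl(\ch^c(a)\cdot\Td(\cX)\bigr).
\]
If $\cX$ is a quotient stack, $\Td(\cX)$ is the inverse of the character of $\lambda_{-1}$ of the conormal complex of $\cI\to\cX$.
\end{thmB}

The Todd class is defined intrinsically for all regular stacks; we prove the closed formula only for quotient stacks. Our last result explains the role of Sala's first hypothesis, and shows that under it the second one can be dropped for arbitrary coherent sheaves. We write $\K'_*$ for the K-theory of coherent sheaves.

\begin{thmC}
The map $\cI\to\cX$ is finite if and only if some element of $\K^c_0(\cX)$ acts as the identity on $\K'_0(\cX)$. On stacks with this property, rational $\K'$-theory has a unique push-forward along all proper morphisms that is given by the alternating sum of direct images on multiples of compact classes. It is functorial, it is the usual one for relatively tame morphisms, and the Riemann-Roch isomorphism $\K'_*(\cX)\simeq\K'_*(J)$ commutes with it.
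\end{thmC}

The model for these results is Brauer's theory \cite[Part III]{Se}: the character of a projective module vanishes on $p$-singular elements, and the Cartan matrix is nonsingular. For a stack, the character of a compact complex vanishes at infinity on $\cI$. To prove this we compactify $\cI$ by letting $\mu_r$ degenerate to other commutative subgroups, and apply Cartier duality. The Cartan map becomes the map that forgets supports.

The isomorphism $\K'_*(\cX)\simeq\K'_*(J)$ is an intermediate step for us. Up to normalization, it is due to To\"en \cite{To1,To2} for Deligne-Mumford stacks, and to \cite{VV,Sa} for the quotient stacks considered there. Our reduction from $\GL_n$ to a torus, and from a torus to $\cB D$ with $D$ diagonalizable, follows Thomason \cite{Th1} and these papers. The known equivariant formulas for wild actions on curves, such as \cite{Ko}, concern the representable morphism $[C/G]\to\cB G$. We know of no earlier Riemann-Roch theorem for direct images of complexes along general wild morphisms.

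\subsection*{Summary of the paper}
The first section lists the facts on homotopy K-theory that we use. The second introduces compact complexes and their localization sequence. In the third we compactify the cyclotomic inertia. In the fourth we construct $\ch^c$ and prove Theorem A. In the fifth we dualize it and obtain the Todd class. Theorem B is proved in the sixth section, and Theorem C in the seventh, which ends with three examples. The appendices contain a base change theorem for finite algebras and the computation of the Todd class.

\subsection*{Notation}
The ring $R$ is excellent of finite Krull dimension. A \emph{stack} is an algebraic stack of finite type over $R$ with finite diagonal. A \emph{space} is a separated algebraic space of finite type over $R$. We write $\pi\colon\cX\to M=M_\cX$ for the moduli space, and $\bar f$ for the map induced on moduli spaces by a morphism $f$. Functors on complexes are derived.

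We fix $\Lambda=\QQ(\mu_\infty)\subset\mathbb C$ and put $\varepsilon(a)=\exp(2\pi ia)$ for $a\in\QQ/\ZZ$. \emph{All K-groups and K-theory spectra are tensored with $\Lambda$.}

The bundle $\PP(V)$ parametrizes lines in $V$. An \emph{affine bundle} is a torsor under a vector bundle $W$. It has the form $\PP(W')\setminus\PP(W)$, where $W'$ is an extension of $\cO$ by $W$. Let $T\subset\GL_n$ be the diagonal torus and $\cX=[U/\GL_n]$. Then $[U/T]$ parametrizes splittings of the tautological bundle into $n$ line bundles. Choosing a line, then a complement, and repeating, we obtain a tower
\begin{equation*}\tag{$*$}
[U/T]=\cX_m\to\cdots\to\cX_0=\cX
\end{equation*}
of projective bundles and affine bundles.

\section{Conventions}

For a space $Y$, let $D(Y)$ be the category of $\mathrm{KGL}\otimes\Lambda$-modules in the stable motivic homotopy category of $Y$. By \cite[Proposition 3.2]{Ho}, its objects are the presheaves of $\KH$-modules on smooth $Y$-spaces that satisfy Nisnevich descent, $\mathbb A^1$-invariance and the projective line formula. Two examples are the unit $\bK_Y\colon U\mapsto\KH(U)$ and $\bK'_Y\colon U\mapsto\K'(U)$. The action of the first on the second is written $\cap$. Formulas written on elements stand for identities between morphisms of presheaves, in the homotopy category.

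We use the following facts. They are published for schemes, and pass to spaces by Nisnevich descent and Chow's lemma; see \cite[Appendix A]{Kh} for the six operations.
\begin{enumerate}[(M1)]
\item The categories $D(Y)$ have the six operations, with proper base change, projection formulas and localization triangles $j_!j^*\to\mathrm{id}\to i_*i^*$ \cite{CD}. For every $g\colon Y'\to Y$ we have $g^*\bK_Y=\bK_{Y'}$ \cite{Ci}.
\item Rational $\KH$ satisfies descent for h-hypercovers \cite[Theorem 14.3.4]{CD}.
\item There are isomorphisms $g^!\bK'_Y\simeq\bK'_{Y'}$, compatible with composition. The resulting trace $g_!\bK'_{Y'}\to\bK'_Y$ is the usual push-forward when $g$ is proper \cite{Jin}.
\item If $\dim R\le2$, every $E=g_!\bK_{Y'}$ satisfies $E\simeq\uHom(\uHom(E,\bK'_Y),\bK'_Y)$. Indeed, by de Jong's theorem $E$ lies locally in the thick subcategory generated by the $h_*\bK_V$, with $h$ proper and $V$ regular \cite[\S15.2]{CD}. For these objects the claim follows from (M3).
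\item An element of $\KH_0(Y)$ whose rank vanishes nowhere is a unit, because pull-back to the points of $Y$ is conservative \cite[\S4.3]{CD}.
\end{enumerate}

\begin{lemma}\label{coarse}
Let $\cY$ be a stack with moduli space $Y$, and let $U$ be a space over $Y$. Then $\KH(U)\simeq\lim\KH(S)$, where the limit is over the affine schemes $S$ of finite type over $\cY_U$.
\end{lemma}

\begin{proof}
By (M2) it is enough that $\cY_U\to U$ induce an isomorphism on rational homology sheaves for the h-topology. The valuation rings $W$ with algebraically closed fraction field $L$ form a conservative family of points for this topology \cite{GK}. So it suffices to show that each fibre of $\cY(W)\to Y(W)$ is a nonempty connected groupoid with finite automorphism groups.

Some scheme is finite and surjective over $\cY$ \cite[Theorem 2.7]{EHKV}, hence over $Y$. Every $W$-point of $Y$ lifts to it. Two lifts to $\cY$ become isomorphic over $L$, and the scheme of isomorphisms between them is finite over $W$. Hence it has a $W$-point, and only finitely many.
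\end{proof}

Pulling back to the schemes $S$ therefore gives a natural multiplicative map
\[
\cl\colon\KH(\Perf\cY)\to\KH(Y).
\]
Moreover, properties of $\KH$ pass to moduli spaces. Let $g\colon\cY'\to\cY$ be a morphism of stacks. If $g$ is an affine bundle, then $\bar g_*\bK_{Y'}=\bK_Y$. If $\cY'=\PP(V)$, then $\bar g_*\bK_{Y'}$ is free over $\bK_Y$ on the $\cl(\cO(-k))$ with $0\le k<\operatorname{rk}V$. If $g$ is a closed immersion, then $\bar g_*\bK_{Y'}=i_*i^*\bK_Y$, where $i$ is the inclusion of the image of $\bar g$.

\section{Compact complexes on a wild stack}

The category $D_{\mathrm{qc}}(\cX)$ is compactly generated, and so are its subcategories with supports. Its compact objects are the perfect complexes $P$ for which there is $d$ such that $\operatorname{Ext}^i(P,N)=0$ for all quasi-coherent sheaves $N$ and all $i>d$ \cite[Theorem A and \S4]{HR}. They form a tensor ideal $\Perf^c(\cX)\subset\Perf(\cX)$, which is everything when $\cX$ is tame. This ideal is stable under representable pull-back. It is stable under duals, as $P^\vee$ is a summand of $P^\vee\otimes P\otimes P^\vee$.

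\begin{lemma}\label{push}
Let $f\colon\cX\to\cY$ be proper, $P\in\Perf^c(\cX)$ and $F\in\Dcoh(\cX)$. Then $E=f_*(P\otimes F)$ lies in $\Dcoh(\cY)$. If $\cY$ is regular, then $E$ is compact.
\end{lemma}

\begin{proof}
The cohomology sheaves of $E$ are coherent \cite{Ol}. Over an affine smooth chart $S$ of $\cY$, the complex $E$ is $\operatorname{RHom}_{\cX_S}(P^\vee,F)$. This is bounded because $P^\vee$ is compact on $\cX_S$.

Let $\cY$ be regular, so that $E$ is perfect, and let $N$ be a quasi-coherent sheaf on $\cY$. The map $E\otimes N\to f_*(P\otimes F\otimes f^*N)$ is an isomorphism. Indeed, on $S$ both sides commute with direct sums in $N$, and $N$ has a finite projective resolution. The complexes $F\otimes f^*N$ are bounded uniformly in $N$. Hence $H^i(\cY,E\otimes N)=\operatorname{Ext}^i(P^\vee,F\otimes f^*N)$ vanishes for large $i$, uniformly in $N$. So $E^\vee$ and $E$ are compact.
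\end{proof}

\begin{lemma}\label{local}
Nisnevich locally on $M$ the following holds. We have $M=\Spec B$ and $\cX=[U/\GL_n]$, and there is a finite associative $B$-algebra $A$ with $\Perf^c(\cX\otimes_BB')\simeq\Perf(A\otimes_BB')$, naturally in the $B$-algebra $B'$.
\end{lemma}

\begin{proof}
Locally on $M$ there is a finite flat surjection $p\colon V\to\cX$ of constant degree, with $V$ affine. To see this, take a quasi-finite flat cover by an affine scheme \cite[\S7]{Ry}, and keep its finite part over a henselian local ring of $M$. The stabilizers act faithfully on $p_*\cO_V$, so its frame bundle $U$ is a space.

Put $Q=(p_*\cO_V)^\vee$. The functor $\operatorname{RHom}(Q,-)=\mathrm R\Gamma(V,p^*-)$ is t-exact and conservative, and it preserves sums. Thus $Q$ is a compact generator, and its endomorphism ring $\Gamma(V,p^*Q)$ is concentrated in degree zero. This ring is finite over $B$ and commutes with base change. We take $A$ to be its opposite.
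\end{proof}

For $U$ smooth over $M$ we put
\[
\bK^c_\cX(U)=\KH(\Perf^c\cX_U),\qquad \bK_\cX(U)=\KH(\Perf\cX_U),\qquad \bK'_\cX(U)=\K'(\cX_U).
\]
Here $\KH$ is the realization of nonconnective K-theory over $U\times\Delta^\bullet$. The semiorthogonal decomposition of a projective bundle gives the projective bundle formula for all three presheaves. By the localization theorems of Thomason and Quillen, $\bK^c_\cX$ and $\bK'_\cX$ belong to $D(M)$. The presheaf of algebras $\bK_\cX$ acts on both, and it equals $\bK'_\cX$ when $\cX$ is regular. We set $\K^c_n(\cX)=\pi_n\bK^c_\cX(M)$.

\begin{remark}
If $\cX\otimes\QQ$ is regular or empty, then $\K^c_n(\cX)=\K_n(\Perf^c\cX)$. By descent it suffices to treat the algebra $A$ of Lemma~\ref{local}. The rationalized Nil groups of $A$ are those of $A\otimes\QQ$ \cite[\S5]{We1}. They vanish because $\cX\otimes\QQ$ is tame and regular, so that $A\otimes\QQ$ is regular.
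\end{remark}

\begin{proposition}\label{loc}
Let $i\colon\cZ\to\cX$ be a closed immersion with open complement $j\colon\cU\to\cX$. Restriction gives a triangle $\bar j_!\bK^c_\cU\to\bK^c_\cX\to\bar i_*\bK^c_\cZ$ in $D(M)$.
\end{proposition}

\begin{proof}
We must show that the fibre of the second map vanishes on $M\setminus M_\cU$. This is local, so we use the notation of Lemma~\ref{local}. The generator $Q|_\cZ$ identifies $\Perf^c(\cZ)$ with $\Perf(A_\cZ)$, for a quotient $A_\cZ$ of $A$. The surjection $A_\cZ\to A_{\cZ_{\mathrm{red}}}$ has nilpotent kernel, so $\bar i_*\bK^c_\cZ$ depends only on the support of $\cZ$. We may therefore assume $\cZ=\cX\otimes B/\mathfrak b$, and then Proposition~\ref{finalg} applies.
\end{proof}

\section{The cyclotomic inertia and its compactification}

Let $\cI_r$ be the stack of pairs consisting of an object $x\in\cX(S)$ and a monomorphism $\mu_{r,S}\to\underline{\operatorname{Aut}}\,x$. It is affine over $\cX$, and it is empty for large $r$. The \emph{cyclotomic inertia} $\cI=\cI_\cX=\coprod_r\cI_r$ also parametrizes arbitrary homomorphisms $\mu_\infty\to\underline{\operatorname{Aut}}\,x$, where $\mu_\infty=\varprojlim\mu_r$. Hence it is functorial for all morphisms \cite[\S1]{Sa}.

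We write $J=\coprod J_r$ for its moduli space, $q\colon J\to M$ for the projection, and $Jf$ for the map induced by a morphism $f$. Thus $J_1=M$. If $f\colon\cX'\to\cX$ is proper and representable, then $\cI_{\cX'}$ is closed in $\cI_\cX\times_\cX\cX'$. So $Jf$ is proper, and it preserves $r$.

If $\cX=[U/G]$, where $G$ is $\GL_n$ or $T$, then
\begin{equation}\label{fixed}
\cI=\coprod_\sigma\,[U^\sigma/C_G(\sigma)],
\end{equation}
where $\sigma$ runs over the conjugacy classes of homomorphisms $\mu_\infty\to G$. If $U$ is regular, so is $U^\sigma$, and its conormal bundle has no invariant part \cite[Proposition 3.1]{Th2}. By Lemma~\ref{local}, $\cI$ is regular whenever $\cX$ is.

A perfect complex $E$ on $\cI$ splits into weight spaces $E_a$, indexed by the characters $a\in\QQ/\ZZ$ of $\mu_\infty$. We put $\ch(E)=\sum_a\varepsilon(a)\cl(E_a)$. Applied to pull-backs from $\cX$, this gives a map of presheaves of algebras
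\[
\ch\colon\bK_\cX\to q_*\bK_J ,
\]
which commutes with all pull-backs.

Let $V$ be a vector bundle of rank $n$ on $\cX$, and let $p\colon\cP=\PP(V)\to\cX$ be the projection. Then $\cI_\cP=\coprod_a\PP(V_a)$ over $\cI$. Working on a connected component of $\cI$, we put
\begin{equation}\label{ga}
n_a=\operatorname{rk}V_a,\qquad x=\ch\cO(-1),\qquad g_a(t)=\sum_i(-t)^i\ch(\textstyle\bigwedge^iV_a^\vee).
\end{equation}

\begin{lemma}\label{pb}
The polynomials $g_a$ are pairwise coprime, and $Jp_*\bK_{J_\cP}$ is free over $\bK_J$ on $1,x,\dots,x^{n-1}$.
\end{lemma}

\begin{proof}
Taking ranks turns $g_a$ into $(1-t/\varepsilon(a))^{n_a}$. By (M5), the leading coefficients and the resultants are units. On $\PP(V_a)$ we have $x=\varepsilon(a)\cl\cO(-1)$, and the Koszul complex gives $g_a(x)=0$. So this component contributes the free module on the $x^k$ with $k<n_a$, and its ring $\KH_0$ is $\KH_0(J)[t]/(g_a)$. The Chinese remainder theorem concludes the proof.
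\end{proof}

\begin{definition}
An object of $\bar\cI_r$ over $S$ is a triple $(x,H,\chi)$. Here $x\in\cX(S)$, and $H\subset\underline{\operatorname{Aut}}\,x$ is a closed commutative subgroup, finite locally free of order $r$. Finally, $\chi\colon H\to\mu_{r,S}$ is a homomorphism.
\end{definition}

\begin{proposition}\label{comp}
The map $\bar\cI_r\to\cX$ is representable and proper, and $\cI_r$ is the open substack on which $\chi$ is an isomorphism. The complement of $\cI_r$ is the union of the closed substacks $\{\chi^d=1\}$, where $d$ runs over the proper divisors of $r$.
\end{proposition}

\begin{proof}
The inertia of $\cX$ is finite over $\cX$, so its relative Hilbert scheme of $r$ points is proper. Being a commutative subgroup is a closed condition on it. The characters $\chi$ form a closed subscheme of the Cartier dual $H^\vee$, which is finite. This proves properness.

Since $H$ and $\mu_r$ are locally free of the same order, the locus where $\chi$ is an isomorphism is open. Inverting $\chi$ identifies it with $\cI_r$. Over a field, $\chi$ is not an isomorphism exactly when its image is a proper subgroup $\mu_d\subset\mu_r$.
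\end{proof}

We write $J_r\xrightarrow{j}\bar J_r\xrightarrow{\bar q}M$ for the corresponding maps of moduli spaces. On $J_r$ we then have $q_!=\bar q_*j_!$. We put
\[
\KH_n(J)_c=\pi_n\Gamma(M,q_!\bK_J),\qquad \K'_n(J)_c=\pi_n\Gamma(M,q_!\bK'_J).
\]
By (M1), the first group is the relative group of the introduction.

\section{The character with proper supports}

\begin{proposition}\label{char}
There is a morphism $\ch^c\colon\bK^c_\cX\to q_!\bK_J$ in $D(M)$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item It commutes with smooth base change on $M$, and with pull-back along proper representable morphisms.
\item Its composite with $q_!\bK_J\to q_*\bK_J$ is $\ch$.
\item We have $\ch^c(E\otimes a)=\ch(E)\cdot\ch^c(a)$, as morphisms $\bK_\cX\otimes\bK^c_\cX\to q_!\bK_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat one $r$ at a time.

\step{Step 1} An object $(x,H,\chi)$ over an affine scheme $S$ defines a representable map $\cB_SH\to\cX$. Representations of $H$ are modules over $\cO(H^\vee)$, and the regular representation is a compact generator. Hence
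\[
\Perf^c(\cB_SH)\simeq\Perf(H^\vee),
\]
compatibly with base change on $S$. Tensoring with $\chi$ corresponds to translation by the section $\chi$ of $H^\vee$.

The groups $H^\vee$ form a stack finite over $\bar\cI_r$. Let $h\colon D\to\bar J_r$ be the map of moduli spaces. By Lemma~\ref{coarse}, for $U$ smooth over $\bar J_r$ we have
\begin{equation}\label{limit}
(h_*\bK_D)(U)=\lim_{S\to(\bar\cI_r)_U}\KH(\Perf^c\cB_SH).
\end{equation}
Pull-back of compact complexes to the stacks $\cB_SH$ thus defines a map $\bK^c_\cX\to\bar q_*h_*\bK_D$.

\step{Step 2} Translation by $\chi$ defines an action of $\ZZ/r$ on $D$ over $\bar J_r$. It splits $h_*\bK_D$ into $r$ eigenobjects. Over $J_r$ we have $D=\ZZ/r\times J_r$, and $h_*\bK_D$ is a sum of $r$ copies of $\bK_{J_r}$. The functional
\[
(y_b)_{b\in\ZZ/r}\longmapsto\sum_b\varepsilon(b/r)\,y_b
\]
is nonzero on exactly one eigenobject. Call this eigenobject $\bL\in D(\bar J_r)$. The functional identifies $j^*\bL$ with $\bK_{J_r}$, and the generator of $\ZZ/r$ acts on $\bL$ by a primitive $r$th root of unity.

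Let $d$ be a proper divisor of $r$, and let $Z_d\subset\bar J_r$ be the image of $\{\chi^d=1\}$. The element $d\in\ZZ/r$ fixes all geometric points of $h^{-1}(Z_d)$. So it acts trivially on this space with its reduced structure. By proper base change and nil-invariance, it acts as the identity on $(h_*\bK_D)|_{Z_d}$. But it acts on $\bL$ by a scalar different from $1$. Hence $\bL|_{Z_d}=0$. By Proposition~\ref{comp} the $Z_d$ cover $\bar J_r\setminus J_r$, and therefore
\[
\bL\simeq j_!\bK_{J_r}.
\]
We define $\ch^c$ as the composite $\bK^c_\cX\to\bar q_*h_*\bK_D\to\bar q_*\bL=q_!\bK_{J_r}$.

\step{Step 3} A representable morphism $\cX'\to\cX$ is injective on automorphism groups. So it induces a map of the stacks $\bar\cI_r$, which respects $H$ and $\chi$. This gives (1); smooth base change is clear. Over $\cI_r$, Cartier duality is the decomposition into weight spaces, which gives (2).

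Perfect complexes on $\cX$ act on \eqref{limit} by tensor product. The map of Step 1 is linear for this action. The action commutes with tensoring by $\chi$, so it preserves $\bL$. On $\bL$ it is given by a map
\[
\bK_\cX\to\bar q_*\uHom(j_!\bK_{J_r},j_!\bK_{J_r})=q_*\bK_{J_r},
\]
where the last identification is restriction to $J_r$. Over $J_r$ the tensor product is convolution on $\ZZ/r$, and our functional turns convolution into multiplication. So this map is $\ch$, which proves (3).
\end{proof}

Taking global sections in the next theorem gives Theorem A.

\begin{theorem}\label{iso}
For every stack $\cX$, the map $\ch^c\colon\bK^c_\cX\to q_!\bK_J$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\bC_\cX$ be its cone. Let $i\colon\cZ\to\cX$ be a closed immersion with complement $j\colon\cU\to\cX$. Since $\cI_\cZ=\cI_\cX\times_\cX\cZ$, the objects $q_!\bK_J$ have a localization triangle, by Lemma~\ref{coarse} and (M1). With Propositions~\ref{loc} and~\ref{char}(1), we obtain a triangle
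\begin{equation}\label{tri}
\bar j_!\bC_\cU\to\bC_\cX\to\bar i_*\bC_\cZ .
\end{equation}

\step{Step 1} Let $\cX=M\times\cB\Delta$, where $\Delta$ is finite diagonalizable with character group $\widehat\Delta$. Then $\bK^c_\cX=\bigoplus_{\widehat\Delta}\bK_M$, and $J$ is a union of copies of $M$ indexed by $\operatorname{Hom}(\widehat\Delta,\QQ/\ZZ)$. The map $\ch^c=\ch$ is the character table of $\widehat\Delta$, which is invertible.

\step{Step 2} Let $\cX=[U/T]$. If $U$ is reduced and nonempty, a nonempty open substack is as in Step 1, by the generic slice theorem \cite[Proposition 4.10]{Th1}. Noetherian induction and \eqref{tri} give $\bC_\cX=0$.

\step{Step 3} Let $p\colon\cP\to\cX$ be the projective bundle of a bundle of rank $n$. We have $\ch^c(p^*a\otimes\cO(-k))=x^k\cdot Jp^*\ch^c(a)$. The projective bundle formula and Lemma~\ref{pb} then give $\bar p_*\bC_\cP\simeq\bC_\cX^{\oplus n}$. So $\bC_\cP=0$ implies $\bC_\cX=0$.

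Next let $\cA=\cP'\setminus\cP$ be an affine bundle over $\cX$, where $\cP'=\PP(W')$, $\cP=\PP(W)$ and $W$ has rank $n$. Suppose $\bC_\cA=0$. Consider the maps
\[
\bC_\cX^{\oplus n}\longrightarrow\bC_\cX^{\oplus n+1}\simeq\bar p'_*\bC_{\cP'}\longrightarrow\bar p_*\bC_\cP ,
\]
the first being the inclusion of the summands with $k<n$. The composite is an isomorphism by the case just treated, and the last map is one by \eqref{tri}. So the inclusion is an isomorphism, and $\bC_\cX=0$.

Finally, the theorem is local on $M$, so by Lemma~\ref{local} we may assume $\cX=[U/\GL_n]$. We descend the tower $(*)$, starting from Step 2.
\end{proof}

\section{Duality and the Todd class}

By Lemma~\ref{push}, the rule $(a,F)\mapsto\pi_*(a\otimes F)$ defines a pairing $\bK^c_\cX\otimes\bK'_\cX\to\bK'_M$. Theorem~\ref{iso} and (M3) give
\[
\uHom(\bK^c_\cX,\bK'_M)\simeq\uHom(q_!\bK_J,\bK'_M)\simeq q_*\bK'_J .
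\]
Write $\int_J\colon q_!\bK'_J\to\bK'_M$ for the trace. There is then a unique morphism $\tau\colon\bK'_\cX\to q_*\bK'_J$ such that
\begin{equation}\label{tau}
\pi_*(a\otimes F)=\int_J\ch^c(a)\cap\tau(F).
\end{equation}
It commutes with smooth base change on $M$, and it is the identity when $\cX$ is a space. Let $E$ be perfect, and let $f$ be proper and representable. Pairing with $a$, and using Proposition~\ref{char} and the projection formula, we find
\begin{equation}\label{taup}
\tau(E\otimes F)=\ch(E)\cap\tau(F),\qquad \tau(f_*F)=Jf_*\,\tau(F).
\end{equation}

\begin{proposition}\label{dual}
For every stack, $\tau\colon\bK'_\cX\to q_*\bK'_J$ is an isomorphism. For every regular stack, $\ch\colon\bK_\cX\to q_*\bK_J$ is an isomorphism.
\end{proposition}

\begin{proof}
We regard $\tau$ as a map to $\uHom(\bK^c_\cX,\bK'_M)$, and call its cone $\bC'_\cX$. Quillen's localization sequence and the dual of Proposition~\ref{loc} give triangles $\bar i_*\bC'_\cZ\to\bC'_\cX\to\bar j_*\bC'_\cU$. On $M\times\cB\Delta$ the pairing matches opposite weights and is perfect. As in Step 2 above, $\bC'_{[U/T]}=0$.

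For a projective bundle, the functors $F\mapsto p_*(F(-k))$, $0\le k<n$, identify $\bar p_*\bK'_\cP$ with $(\bK'_\cX)^{\oplus n}$. This decomposition is dual to the one used for $\bK^c_\cP$. Hence $\bar p_*\bC'_\cP\simeq(\bC'_\cX)^{\oplus n}$.

For an affine bundle with $\bC'_\cA=0$, the push-forward $\bar p_*\bC'_\cP\to\bar p'_*\bC'_{\cP'}\simeq(\bC'_\cX)^{\oplus n+1}$ is an isomorphism. So is its composite with the projection to the first $n$ factors. Hence $\bC'_\cX=0$. The first claim follows from Lemma~\ref{local} and $(*)$.

For the second claim we use $(*)$ again; its terms are now regular. The stack $[U/T]$ is tame and its cyclotomic inertia is finite, so there the claim is Theorem~\ref{iso}. Projective bundles are handled by Lemma~\ref{pb}. If $\cA\to\cX$ is a torsor under $W$, then $\cI_\cA\to\cI_\cX$ is a torsor under $W_0$, because diagonalizable groups are linearly reductive. By homotopy invariance of $\K'$ and Lemma~\ref{coarse}, neither side of $\ch$ changes when we pass from $\cX$ to $\cA$.
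\end{proof}

For a regular stack $\cY$ with moduli space $Y$, we define the \emph{fundamental class} $[\cY]\in\K'_0(Y)$ to be the component of $\tau(\cO_\cY)$ on $J_1=Y$. If $g\colon\cY'\to\cY$ is proper and representable, with $\cY'$ regular, then \eqref{taup} gives
\begin{equation}\label{fund}
\bar g_*(\cl(F)\cap[\cY'])=\cl(g_*F)\cap[\cY].
\end{equation}
In the same way, a finite surjection $g\colon V\to\cY$ from any scheme satisfies $\bar g_*[\cO_V]=\cl(g_*\cO_V)\cap[\cY]$. By (M5) this determines $[\cY]$, without reference to the inertia.

\begin{corollary}\label{PD}
If $\cX$ is regular, then $\cap[\cI]\colon\bK_J\to\bK'_J$ is an isomorphism. There is a unique unit $\Td(\cX)\in\KH_0(J)$ such that $\tau(\cO_\cX)=\Td(\cX)\cap[\cI]$.
\end{corollary}

\begin{proof}
By \eqref{taup} and Proposition~\ref{dual}, the cap product with $\tau(\cO_\cX)$ is an isomorphism $q_*\bK_J\to q_*\bK'_J$. Its summand on $J_1$ is $\cap[\cX]\colon\bK_M\to\bK'_M$. Applying this to the regular stack $\cI$ proves the first assertion. Thus $\Td(\cX)$ exists and is unique. It is a unit, because multiplication by it is bijective on $\KH_0(J)$.
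\end{proof}

Suppose that $\cX=[U/G]$ is regular, where $G$ is $\GL_n$ or $T$. On the term of \eqref{fixed} indexed by $\sigma$, let $\cN$ be the conormal bundle of $U^\sigma$ in $U$. Let $\mathfrak m$ be the sum of the nonzero weight spaces of $\sigma$ in $\operatorname{Lie}(G)^\vee$. The class of the conormal complex of $\cI\to\cX$ is $\cN-\mathfrak m$, and we put
\[
\lambda(\cX)=\ch(\lambda_{-1}\cN)/\ch(\lambda_{-1}\mathfrak m).
\]
Numerator and denominator are units by (M5), since the weight zero does not occur.

\begin{proposition}\label{todd}
For a regular quotient stack, $\Td(\cX)=\lambda(\cX)^{-1}$.
\end{proposition}

The proof is in Appendix~\ref{apptodd}.

\section{The main result}

Let $f\colon\cX\to\cY$ be proper, so that $\bar f$ is proper too. The trace of (M3) for $Jf$ gives a morphism
\[
Jf_!\colon\ \bar f_*q_!\bK'_{J_\cX}=q_!\,(Jf)_!\bK'_{J_\cX}\longrightarrow q_!\bK'_{J_\cY}.
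\]
On global sections it is a map $\K'_n(J_\cX)_c\to\K'_n(J_\cY)_c$, functorial in $f$. For regular stacks, Corollary~\ref{PD} identifies $\K'_n(J)_c$ with $\KH_n(J)_c$; this defines the map $Jf_!$ of Theorem B. We allow the source to be singular.

\begin{theorem}\label{main}
Suppose $\dim R\le2$. Let $f\colon\cX\to\cY$ be a proper morphism with $\cY$ regular, and let $F\in\Dcoh(\cX)$. For all $a\in\K^c_n(\cX)$ we have
\[
\ch^c\bigl(f_*(a\otimes F)\bigr)\cap\tau(\cO_\cY)=Jf_!\bigl(\ch^c(a)\cap\tau(F)\bigr)\qquad\text{in }\K'_n(J_\cY)_c .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{push}, both sides are morphisms $\bar f_*\bK^c_\cX\to q_!\bK'_{J_\cY}$ in $D(M_\cY)$. We show that these morphisms agree.

By Corollary~\ref{PD} and (M4), the target is its own double dual with respect to $\bK'_{M_\cY}$. Its dual is
\[
q_*\uHom(\bK'_{J_\cY},\bK'_{J_\cY})\simeq q_*\bK_{J_\cY},
\]
and $\ch$ identifies this with $\bK_\cY$, by Proposition~\ref{dual}. Under these identifications the evaluation pairing is $(E,y)\mapsto\int_{J_\cY}\ch(E)\cap y$. So it is enough to compare the two resulting morphisms $\bK_\cY\otimes\bar f_*\bK^c_\cX\to\bK'_{M_\cY}$.

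By Proposition~\ref{char}(3) and \eqref{tau}, the left side gives
\[
\int_{J_\cY}\ch^c\bigl(E\otimes f_*(a\otimes F)\bigr)\cap\tau(\cO_\cY)
=\pi_*\bigl(E\otimes f_*(a\otimes F)\bigr)
=\bar f_*\pi_*(f^*E\otimes a\otimes F).
\]
For the right side we use the projection formula for $Jf_!$, the transitivity of traces and the naturality of $\ch$. We get
\[
\bar f_*\int_{J_\cX}\ch(f^*E)\,\ch^c(a)\cap\tau(F)
=\bar f_*\int_{J_\cX}\ch^c(f^*E\otimes a)\cap\tau(F).
\]
By \eqref{tau} on $\cX$, this is again $\bar f_*\pi_*(f^*E\otimes a\otimes F)$.
\end{proof}

Taking $\cX$ regular and $F=\cO_\cX$, and applying Corollary~\ref{PD} and Proposition~\ref{todd}, we obtain Theorem B. The case $\cY=\Spec k$ reads as follows.

\begin{corollary}\label{HRR}
Let $\cX$ be a smooth proper quotient stack over a field $k$, and let $P$ be compact. Then
\[
\sum_i(-1)^i\dim_kH^i(\cX,P)=\bigl(\ch^c(P)\,\lambda(\cX)^{-1}\cap[\cI]\bigr)\ \text{integrated over }J.
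\]
\end{corollary}

The integral makes sense even when $J$ is not proper, because $\ch^c(P)$ has proper support.

\section{Stacks with finite cyclotomic inertia}

Let $\cX$ be regular. By Theorem~\ref{iso} and Propositions~\ref{char}(2) and~\ref{dual}, the \emph{Cartan map} $\K^c_n(\cX)\to\K'_n(\cX)$ is identified with the map $\KH_n(J)_c\to\KH_n(J)$ that forgets supports. The next two theorems make up Theorem C.

\begin{theorem}\label{finite}
For a stack $\cX$ the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item The map $\cI\to\cX$ is finite.
\item Some $u\in\K^c_0(\cX)$ acts as the identity on $\K'_0(\cX)$.
\end{enumerate}
If $\cX$ is regular, these conditions hold if and only if the Cartan map is onto in degree $0$. It is then bijective in all degrees.
\end{theorem}

\begin{proof}
Assume (1). Then $q_!=q_*$, and $\ch$ is a ring isomorphism $\K^c_0(\cX)\to\KH_0(J)$. Let $u$ be the unit of $\K^c_0(\cX)$. By \eqref{taup} and Proposition~\ref{dual}, it acts as the identity on $\K'_n(\cX)$ for all $n$.

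Assume (2). By the same results, $\ch(u)$ acts as the identity on $\K'_0(J)$. So it has rank one at the generic points of $J$, hence everywhere. The class $\ch^c(u)$ extends it to an element of $\KH_0(\bar J_r)$ of rank zero outside $J_r$. Rank is locally constant, so $J_r$ is closed in $\bar J_r$. Thus $\cI_r$ is proper over $\cX$. Being affine, it is finite.

If $\cX$ is regular, a preimage of $[\cO_\cX]$ under the Cartan map satisfies (2). Conversely, under (1) forgetting supports is bijective.
\end{proof}

The element $u=u_\cX$ constructed from (1) is the unit of an algebra defined over $\QQ$, so it has rational coefficients. For a proper morphism $f\colon\cX\to\cY$, Lemma~\ref{push} gives a pairing $\K^c_0(\cX)\otimes\K'_n(\cX)\to\K'_n(\cY)$, written $f_*(a\otimes F)$.

\begin{theorem}\label{star}
Let $f\colon\cX\to\cY$ be a proper morphism of stacks with finite cyclotomic inertia. Define $f_\star\colon\K'_n(\cX)\to\K'_n(\cY)$ by $f_\star F=f_*(u_\cX\otimes F)$.
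\begin{enumerate}[\upshape(1)]
\item The map $f_\star$ is defined over $\QQ$. It is the only homomorphism such that $f_\star(a\cdot F)=f_*(a\otimes F)$ for all $a\in\K^c_0(\cX)$ and all $F$. If $f$ is relatively tame, then $f_\star=f_*$.
\item We have $\tau\circ f_\star=Jf_*\circ\tau$. In particular $(gf)_\star=g_\star f_\star$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from the relations $u_\cX a=a$ and $u_\cX\cdot F=F$.

For (2), note that $Jf$ is proper and that $\ch^c=\ch$ on both stacks. Let $b$ be a section of $\bK^c_\cY$. Then $f^*b$ is perfect and $f^*b\otimes u_\cX$ is compact, with character $Jf^*\ch(b)$. By \eqref{tau},
\[
\pi_*(b\otimes f_\star F)=\bar f_*\pi_*\bigl((f^*b\otimes u_\cX)\otimes F\bigr)
=\bar f_*\int_{J_\cX}Jf^*\ch(b)\cap\tau(F)=\int_{J_\cY}\ch(b)\cap Jf_*\tau(F).
\]
This is an identity of morphisms on $\bK^c_\cY$, so it determines $\tau(f_\star F)$. Functoriality follows because $\tau$ is injective.
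\end{proof}

Theorem~\ref{star} applies to all Deligne-Mumford stacks in characteristic $p$, however wild. For them $\cI_r$ is empty if $p\mid r$, and otherwise it is a twisted form of a closed substack of the inertia.

\subsection*{Examples}

\step{Finite group schemes} Let $G$ be a finite group scheme over an algebraically closed field of characteristic $p$. By Theorem~\ref{finite}, its Cartan matrix is nonsingular exactly when all the schemes $\uHom(\mu_r,G)$ are finite.

Take $G=\alpha_p\rtimes\mu_p$, with $\mu_p$ acting by scaling. Then $J$ consists of a point and $p-1$ affine lines. Forgetting supports is zero on the lines, so the Cartan matrix has rank one. Indeed, each of the $p$ indecomposable projective modules contains every character once. Exactly one of them has invariants. So the Euler characteristic of compact complexes does not extend additively to coherent sheaves, and Theorem~\ref{star} fails if its hypothesis is dropped.

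\step{Elliptic curves} Let $\cX=\overline{\mathcal M}_{1,1}$ over $\overline{\mathbb F}_3$, with structure map $f$ and Hodge bundle $\omega$. By Theorem~\ref{star}, $f_\star F$ is the degree of $\ch(F)\lambda(\cX)^{-1}\cap[\cI]$. The description of $[\cI]$ after \eqref{fund}, together with \cite{EG1}, shows that $[\cI]$ corresponds to $\operatorname{td}(T_\cI)$ in Chow groups.

The stack $\cI$ consists of two copies of $\cX$ and two copies of $\cB\mu_4$. We have $\deg\omega=1/24$ and $T_\cX=\omega^{10}$. For even $m$ we get
\[
f_\star(\omega^m)=\frac{m+5}{12}+\frac{(-1)^{m/2}}4 .
\]
For instance $f_\star\cO=2/3$. As a check, the tame cover $\overline{\mathcal M}_1(2)\to\cX$ has a direct image of $\cO$ with graded pieces $\cO$, $\omega^{-2}$, $\omega^{-4}$. Their values add up to $\frac23+0+\frac13=1$, the Euler characteristic of the cover.

\step{Group rings} Let $\cX=\cB(\ZZ/6)$ over $\ZZ$, so that $\K^c_n(\cX)=\K_n(\ZZ[\ZZ/6])$. Here $J$ is the union of the spectra of $\ZZ$, $\ZZ[\frac12]$, $\ZZ[\zeta_3,\frac13]$ and $\ZZ[\zeta_3,\frac16]$. Only the first is proper over $\ZZ$, and only the last has two points at infinity. Theorem A gives the known ranks: both $\K_0$ and $\K_{-1}$ have rank one.

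\begin{appendices}

\section{Homotopy K-theory of finite algebras}

Let $B$ be a commutative $R$-algebra of finite type. For an associative $B$-algebra $\mathfrak a$, possibly without unit, define $\bK_{\mathfrak a}\in D(\Spec B)$ by $U\mapsto\KH(\mathfrak a\otimes_B\cO(U))$ on smooth affine $U$. The functor $\KH$ takes extensions of rings to triangles, vanishes on nilpotent rings, and is invariant under passing to matrices \cite{We2}. Since $U$ is flat over $B$, the functor $\mathfrak a\mapsto\bK_{\mathfrak a}$ has the same properties.

\begin{proposition}\label{finalg}
Let $A$ be a finite $B$-algebra, and let $i\colon\Spec B/\mathfrak b\to\Spec B$ be a closed immersion. Then $i^*\bK_A\simeq\bK_{A/\mathfrak bA}$.
\end{proposition}

\begin{proof}
By induction on the number of generators of $\mathfrak b$, it is enough to prove that $\bK_{fA}$ restricts to zero on $V(f)$, for every $f\in B$.

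\step{Step 1} We show that $\bK_{fA}$ is a functor of $A[1/f]$. For $l\ge1$, the ring $fA/f^lA$ is nilpotent, so $\bK_{f^lA}\simeq\bK_{fA}$. For large $l$, the ring $f^lA$ embeds in $A[1/f]$. Let $A'$ be another finite algebra, and let $A[1/f]\to A'[1/f]$ be a homomorphism. For $k$ large and $l$ large in terms of $k$, it sends $f^lA$ into $f^kA'$. This gives a map $\bK_{fA}\to\bK_{fA'}$ in the homotopy category. It is independent of $k$ and $l$, and compatible with composition.

Suppose that the homomorphism is onto with nilpotent kernel. We may replace $A'$ by the image of $A$. Then $f^lA\to f^lA'$ is onto with nilpotent kernel for large $l$, so our map is an isomorphism. The functor also preserves products and is matrix invariant. The diagonal embedding in $d\times d$ matrices induces multiplication by $d$.

\step{Step 2} We argue by noetherian induction on the support of $A$. Let $\mathfrak p$ be a generic point of the support. Choose a finite extension $L$ of its residue field such that $A\otimes_BL$, modulo its radical, is a product of matrix algebras over $L$. Choose a finite $B/\mathfrak p$-algebra $B'\subset L$ with fraction field $L$. There is $g\notin\mathfrak p$ with the following properties:
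\begin{itemize}
\item $A[1/g]\to(A/\mathfrak pA)[1/g]$ has nilpotent kernel;
\item $B'[1/g]$ is free over $(B/\mathfrak p)[1/g]$, say of rank $d$;
\item $(A\otimes_BB')[1/g]$ surjects, with nilpotent kernel, onto a product of matrix algebras over $B'[1/g]$.
\end{itemize}
After inverting $fg$, the regular representation of $B'$ gives homomorphisms
\[
A/\mathfrak pA\to A\otimes_BB'\to M_d(A/\mathfrak pA),
\]
whose composite is the diagonal embedding. Since $d$ is invertible in $\Lambda$, Step 1 shows that $\bK_{fgA}$ is a retract of a sum of copies of $\bK_{fgB'}$. By (M1), the latter is the push-forward from $\Spec B'$ of an extension by zero from $\Spec B'[1/fg]$. By proper base change it vanishes on $V(fg)$, which contains $V(f)$.

Finally, $fA/fgA$ surjects onto $f(A/gA)$, with a kernel of square zero. So there is a triangle
\[
\bK_{fgA}\to\bK_{fA}\to\bK_{f(A/gA)}.
\]
The last term vanishes on $V(f)$ by induction, and hence so does $\bK_{fA}$.
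\end{proof}

\section{The Todd class of a quotient stack}\label{apptodd}

We prove Proposition~\ref{todd}, that is, $\Td(\cX)\lambda(\cX)=1$.

\step{Step 1} Let $\cX=[U/T]$. Fix $\sigma$, and let $i\colon\cZ=[U^\sigma/T]\to\cX$ be the inclusion. The $\sigma$-components of $\cI_\cZ$ and of $\cI_\cX$ are both $\cZ$. Apply \eqref{taup} to $i_*\cO_\cZ$. Since $i^*i_*\cO_\cZ$ has class $\lambda_{-1}\cN$, we get
\[
\tau(\cO_\cZ)_\sigma=\lambda(\cX)_\sigma\cap\tau(\cO_\cX)_\sigma .
\]
It remains to see that $\tau(\cO_\cZ)_\sigma=[\cZ]$.

Complexes on $\cZ$ split according to their weights for $\sigma$. Let $\varphi$ be the automorphism of $\bK^c_\cZ$ that multiplies the part of weight $c$ by $\varepsilon(c)$. As $\pi_*$ kills the nonzero weights, $\pi_*\varphi=\pi_*$. On the other hand, $s\mapsto s\sigma$ defines an automorphism $m$ of $\cI_\cZ=\coprod_s[(U^\sigma)^s/T]$ over $\cZ$, and $\ch\circ\varphi=m^*\circ\ch$. By \eqref{tau}, the class $\tau(\cO_\cZ)$ is invariant under $m$. Hence $\tau(\cO_\cZ)_\sigma=\tau(\cO_\cZ)_1=[\cZ]$.

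\step{Step 2} Let $\cX=[U/\GL_n]$, and let $p\colon\cP=\PP(V)\to\cX$ be a projective bundle, with the induced presentation. We use the notation \eqref{ga} and put $N=\operatorname{rk}V$. The conormal bundle of $\PP(V_a)$ in $\PP(V)$ is $\bigoplus_{b\ne a}V_b^\vee(-1)$. So $\lambda(\cP)=\lambda(\cX)\,e$, where $e=\prod_{b\neq a}g_b(x)$ on $\PP(V_a)$.

By Corollary~\ref{PD}, we can define a $\KH_0(J)$-linear form $\theta$ on $\KH_0(J_\cP)$ by
\[
Jp_*(y\cap[\cI_\cP])=\theta(y)\cap[\cI].
\]
By \eqref{fund}, its restriction to the component $\PP(V_a)$ sends $x^k$ to $\delta_{k0}$ for $0\le k<n_a$. The matrix $\theta(x^{k-l})$, $0\le k,l<n_a$, is then unitriangular. Hence the bilinear form $\theta(yz)$ is nondegenerate. Applying \eqref{taup} to the sheaves $\cO(-k)$ gives
\[
\theta\bigl(x^k\Td(\cP)\bigr)=\delta_{k0}\Td(\cX),\qquad0\le k<N .
\]

For the same $k$, the coprimality of the $g_a$ gives a partial fraction expansion
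\[
\frac{t^k}{\prod_ag_a(t)}=\sum_a\frac{r_a(t)}{g_a(t)},\qquad\deg r_a<n_a .
\]
On $\PP(V_a)$ we have $x^k/e=r_a(x)$. Since $g_a(0)=1$, setting $t=0$ gives
\[
\theta(x^k/e)=\sum_ar_a(0)=\delta_{k0}.
\]
The $x^k$ form a basis by Lemma~\ref{pb}, so $\Td(\cP)=\Td(\cX)/e$. Thus $\Td(\cP)\lambda(\cP)$ is the pull-back of $\Td(\cX)\lambda(\cX)$.

\step{Step 3} The classes $\Td$ and $\lambda$ commute with restriction to open substacks, and an affine bundle is open in a projective bundle. So $\Td\cdot\lambda$ is compatible with pull-back along each map of the tower $(*)$. These pull-backs are injective on $\KH_0(J)$: for projective bundles by Lemma~\ref{pb}, and for affine bundles by homotopy invariance.

The top of the tower has the two presentations $[(U\times\GL_n/T)/\GL_n]$ and $[U/T]$. They give the same $\lambda$, because the conormal bundle of $(\GL_n/T)^\sigma$ in $\GL_n/T$ is $\mathfrak m$. Step 1 shows that $\Td\cdot\lambda=1$ there, and therefore on $\cX$. \qed

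\end{appendices}

\end{document}
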